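# Least Favourable References for the Gap Statistic in Several Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gap statistic compares the $k$-means distortion of a sample with that of a reference law having no clusters. Tibshirani, Walther and Hastie (2001) proved that on the line the uniform law is the least favourable log-concave reference. They also showed that no nondegenerate law plays this role in higher dimensions, which left the multivariate method without a justified reference. We study the problem with the covariance matrix held fixed. Let $\lambda_1\ge\lambda_2$ be its two largest eigenvalues. In every dimension, the uniform law on the covariance-matched principal-axis box is exactly least favourable for $k=2$ and for all $k\le c\sqrt{\lambda_1/\lambda_2}$. This range has the optimal order: in the plane, no law is least favourable both for two clusters and for some $k\ge C\sqrt{\lambda_1/\lambda_2}$. For arbitrary $k$, the box is least favourable up to a universal factor. The resulting gap test has vanishing size, uniformly over the corresponding log-concave classes and over the dimension. The main tool is a dimension-free stability inequality, which bounds the idiosyncratic variance that a partition explains by its inefficiency along the leading factor.

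## 1 Introduction

The $k$-means algorithm returns $k$ groups whether or not the population contains any, so its fit has to be judged against a benchmark. For a law $P$ on $\mathbb R^p$, define the distortion
$$
w_k(P)=\min_{z_1,\dots,z_k}\mathbb E\min_{a\le k}\|X-z_a\|^2=\min_A\mathbb E\|X-\mathbb E[X\mid A]\|^2,
$$
where $A=A(X)$ ranges over labellings with at most $k$ values. The gap statistic of Tibshirani et al. (2001) models a single cluster by a log-concave law. It reports clusters when $w_k/w_1$ is smaller for the data than for a reference law. Such a comparison is safe only if the reference is *least favourable*, meaning that no law in the null class has a smaller ratio.

For $p=1$, Theorem 1 of Tibshirani et al. (2001) gives $w_k/w_1\ge k^{-2}$, with equality for the uniform law. For $p>1$, their Theorem 2 shows that only laws supported on a line can be least favourable. They therefore proposed two heuristic references: the uniform law on the box spanned by the sample ranges of the coordinates, or of the principal components.

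A small example shows that both can fail. Let $X_1$ be uniform on $[-1,1]$, and let $X_2$ be independent with the symmetric triangular density on $[-1,1]$. This law is log-concave, and both references converge to the uniform law on the square. By Theorem 3.1 below, $w_2/w_1$ equals $1/2$ for the data and $5/8$ for the square. The population gap thus increases by $\log(5/4)$ from one cluster to two.

We let the reference depend on the covariance matrix, and ask the following question.

> Among log-concave laws with covariance $\Sigma$, which law minimizes $w_k$, and can one law do so for all relevant $k$?

Values $k>2$ matter. For three tight groups at $-1,0,1$ with weights $0.1,0.8,0.1$, the best split in two explains only $5/9$ of the variance, less than the $3/4$ of the uniform law. These groups become visible only at $k=3$.

### 1.1 Literature Review

One line of work calibrates clustering criteria under a specified null law. Hartigan (1978) derived limit distributions on the line. Sugar and James (2003) used the Gaussian rate-distortion function, and Liu et al. (2008) test a two-group split against a fitted Gaussian law. These calibrations do not cover the log-concave class.

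A second line estimates the number of groups under separation conditions; see Bhattacharyya et al. (2022) and Diakonikolas et al. (2025). These results concern other algorithms and do not identify extremal null laws.

The third line comes from quantization and convex geometry. The behaviour of $w_k$ as $k\to\infty$ is classical (Graf and Luschgy, 2000). We use the hexagon bound of Fejes Tóth (1972) and the transport proof of the Prékopa–Leindler inequality, which goes back to Henstock and Macbeath (1953). We also use the slicing theorem of Klartag and Lehec (2025), which builds on Guan (2024). We know of no earlier determination of the least favourable law for a nonsingular multivariate covariance and $k\ge3$.

### 1.2 Contributions and Structure of the Paper

We determine the minimum of $w_k$, and all its minimizers, for $k$ up to order $\sqrt{\lambda_1/\lambda_2}$. We show that this order cannot be improved in general, and we determine the minimum up to a universal factor for all other $k$. The case $k=2$ follows quickly from the univariate theorem. The difficulty for $k\ge3$ is that the centres can leave the principal axis and the cell boundaries can tilt. We separate the leading factor from the idiosyncratic remainder and charge every gain in the remainder to a loss along the factor.

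Section 2 defines the procedure, Section 3 states the results, and Section 4 discusses their limits. The proofs are in the appendices.

Throughout, $c$ and $C$ are positive absolute constants that may change between occurrences, and $\mathbb E[Z;B]=\mathbb E[Z\mathbf 1_B]$. A law is isotropic if it is centred with identity covariance.

## 2 Methodology

### 2.1 The Covariance-Matched Reference

Let $\Sigma$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_p$, with $p\ge2$. Let $Q_\Sigma$ be the uniform law on a box whose axes are orthonormal eigenvectors of $\Sigma$ and whose half-lengths are $\sqrt{3\lambda_j}$. Its covariance is $\Sigma$. For a law $P$ with covariance $\Sigma$, the population gap is
$$
g_k(P)=\log w_k(Q_\Sigma)-\log w_k(P),
$$
so that $g_1=0$. For nonsingular $\Sigma$, let $\mathcal L(\Sigma)$ be the class of log-concave laws with covariance $\Sigma$. We call a member *least favourable for $k$* if it minimizes $w_k$ over this class.

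### 2.2 The Gap Test

Given $n$ independent observations with empirical law $P_n$ and empirical covariance $\widehat\Sigma$, put
$$
\widehat g_k=\log w_k(Q_{\widehat\Sigma})-\log w_k(P_n).
$$
For a maximal number of groups $K$ and a tolerance $\tau$, the test reports clusters when $\max_{k\le K}\widehat g_k>\tau$. Stopping at one cluster under the usual sequential gap rule is decided by the same comparison with $K=2$.

## 3 Theoretical Properties

The first result solves the extremal problem exactly.

**Theorem 3.1.** *There is an absolute constant $c_0>0$ with the following property. Let $k\ge2$, and suppose that $k=2$ or $k^2\lambda_2\le c_0\lambda_1$. Then*
$$
\min_{P\in\mathcal L(\Sigma)}w_k(P)=w_k(Q_\Sigma)=\frac{\lambda_1}{k^2}+\sum_{j\ge2}\lambda_j .
$$
*A law in $\mathcal L(\Sigma)$ attains the minimum if and only if its projection on some leading eigenvector is uniform.*

In a model with one pervasive factor and idiosyncratic covariance of bounded operator norm, $\lambda_1/\lambda_2$ is at least of order $p$. The theorem then covers $k$ up to order $\sqrt p$. Its proof rests on the following inequality.

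**Proposition 3.2.** *Let $(T,Y)$ be a centred random vector with a log-concave density on $\mathbb R\times\mathbb R^m$. Suppose that $\operatorname{Var}T=1$, $\operatorname{Cov}(T,Y)=0$ and $\operatorname{Cov}Y\preceq I$. Every labelling $A$ with at most $k$ values satisfies*
$$
\mathbb E\|\mathbb E[Y\mid A]\|^2\le C_*\left\{k^2\,\mathbb E(T-\mathbb E[T\mid A])^2-1\right\},
$$
*where $C_*$ depends on neither $k$ nor $m$.*

Nonnegativity of the right side is the univariate theorem of Tibshirani et al. (2001). The next result shows that the range in Theorem 3.1 has the right order, even if references other than the box are allowed.

**Theorem 3.3.** *There is an absolute constant $C_0$ with the following property. Suppose that $k^2\lambda_2\ge C_0\lambda_1$ and $\sum_{j\ge3}\lambda_j\le\sqrt{\lambda_1\lambda_2}/(10k)$. Then no member of $\mathcal L(\Sigma)$ is least favourable for both $2$ and $k$.*

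The second condition is void when $p=2$. Beyond the exact range, the box remains least favourable up to a constant.

**Theorem 3.4.** *There is an absolute constant $C_1$ such that $w_k(Q_\Sigma)\le C_1w_k(P)$ for all $p$, $k$, $\Sigma$ and $P\in\mathcal L(\Sigma)$.*

These population results transfer to samples with no restriction on the dimension.

**Theorem 3.5.** *For $n\ge2$, $\tau\in(0,1]$ and $P\in\mathcal L(\Sigma)$,*
$$
\mathbb P\Big(\max_{k\le K}|\widehat g_k-g_k(P)|>\tau\Big)\le\frac{CK^4\log^2n}{\tau\sqrt n}.
$$
*If $K=2$ or $K^2\lambda_2\le c_0\lambda_1$, the right side also bounds the probability that the test reports clusters. With the threshold $\tau+\log C_1$, it does so for every $K$ and $\Sigma$.*

## 4 Discussion

Fixing the covariance gives the multivariate gap statistic a least favourable reference. In the plane, the largest $K$ for which one reference serves all $k\le K$ is of exact order $\sqrt{\lambda_1/\lambda_2}$. The positive part of this statement holds in every dimension.

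We have not evaluated the constants, so the exact range is known in order but not numerically. We have also not identified the exact minimizer outside that range. Some condition on the trailing eigenvalues is needed in Theorem 3.3. To see this, take $\Sigma=I_p$. The variance explained by $k$ groups then depends on a marginal of dimension at most $k-1$. If $p\ge K(K-1)/2$, a product of the separate extremal laws is least favourable for all $k\le K$.

## Appendix A. Technical Lemmas

We first collect the known results that we use.

**Lemma A.1.**

1. *Log-concavity is preserved by affine maps and by conditioning on convex sets. A log-concave vector satisfies $\mathbb P(\|X\|>t(\mathbb E\|X\|^2)^{1/2})\le Ce^{-ct}$ (see Brazitikos et al., 2014).*
2. *A log-concave density $h$ on $\mathbb R$ with variance $\sigma^2$ satisfies $1/12\le\sigma^2\sup h^2\le1$ (Fradelizi, 1999). Its mean is at distance at least $\sigma$ from each end of its support (Barlow and Proschan, 1975).*
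3. *An isotropic log-concave density on $\mathbb R$ or $\mathbb R^2$ is at most $Ce^{-c\|x\|}$ (see Kim and Samworth, 2016).*
4. *An isotropic log-concave density on $\mathbb R^m$ is at most $C^m$ (Klartag and Lehec, 2025).*
5. *For a rectangle $H$ and any $k$ points, $\int_H\min_a\|x-z_a\|^2dx\ge G|H|^2/k$. Here $G=5/(18\sqrt3)$ is the second moment of the centred regular hexagon of unit area (Fejes Tóth, 1972).*
6. *If $P$ is supported in a centred ball of radius $R$, in any dimension, then $\mathbb E|w_k(P_n)-w_k(P)|\le CkR^2/\sqrt n$. This is symmetrization combined with the Rademacher bound of Biau et al. (2008).*

From now on $(T,Y)$ is as in Proposition 3.2, and $f\le1$ is the density of $T$. By part 3, for every unit vector $\theta$ and fixed $j$,
$$
f(t)\,\mathbb E[(1+|T|+|\theta^\top Y|)^j\mid T=t]\le C_j. \tag{A.1}
$$
For an event $B$ define
$$
\xi(B)=\Big(\inf_z\mathbb E[(T-z)^2;B]\Big)^{1/3}.
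$$
We identify an interval $J$ with the event $\{T\in J\}$, so $\xi(\mathbb R)=1$. If $J$ has probability $\pi>0$ and $M=\sup_Jf$, part 2 gives
$$
\pi^3/(12M^2)\le\xi(J)^3\le\pi^3/M^2. \tag{A.2}
$$

**Lemma A.2.** *If $Z\ge0$ and $f(t)\mathbb E[Z+Z^2\mid T=t]\le M$ for all $t$, then $\mathbb E[Z;B]\le(1+4M)\xi(B)$ for every event $B$.*

The next two lemmas measure the distance from uniformity.

**Lemma A.3.** *Let $h$ be a log-concave density on $[a,b]$ with mean $\mu$ and variance $v$. Put $\omega=(\mu-a)(b-\mu)/(3v)-1$. Then*
$$
3\{(\mu-a)(b-\mu)-v\}^2\ge v(b-a)^2. \tag{A.3}
$$
*Moreover $\omega\ge0$, and $\omega=0$ only if $h$ is uniform. There is an absolute $\omega_0>0$ such that, if $\omega\le\omega_0$, then $b-a\le C\sqrt v$ and some affine function $\ell$ satisfies*
$$
e^{\ell}\ge\max\{h,\,c/(b-a)\}\ \text{ on }[a,b],\qquad \int_a^b(e^\ell-h)\le C\omega .
$$

**Lemma A.4.** *Let $v_{ab}$ and $\omega_{ab}$ be the quantities of Lemma A.3 for $T$ conditioned on $[a,b]$. For $s$ in the interior of the support,*
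$$
\delta(s):=\xi((-\infty,s])+\xi((s,\infty))-1\ge2\iint_{a<s<b}v_{ab}^{1/3}\omega_{ab}\,f(a)f(b)\,da\,db .
$$
*In particular, $\xi$ is subadditive on adjacent intervals, and $\delta(s)=0$ only if $T$ is uniform. Also $(\int\sqrt f)^2\ge\sqrt{12}$.*

The remaining lemmas control the regression of $Y$ on $T$. In Lemmas A.5 and A.6, $Y$ is scalar and $m(t)=\mathbb E[Y\mid T=t]$.

**Lemma A.5.** *Let $t_0,t_1$ be interior to the support of $T$. Let $t=(1-\beta)t_0+\beta t_1$ with $0<\beta<1$, and put $\rho=f(t_0)^{1-\beta}f(t_1)^\beta/f(t)$. Then*
$$
|m(t)-(1-\beta)m(t_0)-\beta m(t_1)|\le\rho^{-1}(1-\rho)^{3/4}\,\mathbb E[|Y-m(t)|^4\mid T=t]^{1/4}.
$$
*If $T$ is uniform, then $Y$ is independent of $T$.*

**Lemma A.6.** *If both sides of $s$ have probability at least $\gamma\in(0,1/3]$, then $\mathbb E[(1+|T|)|m(T)|]\le C_\gamma\sqrt{\delta(s)}$.*

**Lemma A.7.** *Let $J_1,\dots,J_k$ be consecutive intervals that partition $\mathbb R$. Put $\xi_a=\xi(J_a)$ and*
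$$
d_a=k^2\xi_a^3-3\xi_a+2/k=(k\xi_a-1)^2(k\xi_a+2)/k .
$$
*Omitting null intervals on the left,*
$$
\sum_a\frac{\|\mathbb E[Y;J_a]\|^2}{\mathbb P(J_a)}\le C\Big(\sum_ad_a+\sum_a\xi_a-1\Big).
$$

We call an index $a$ *regular* if $1/2\le k\xi_a\le2$. An irregular index satisfies $d_a\ge(\xi_a+1/k)/3$.

## Appendix B. Proof of Main Theorems

### B.1 Proof of Proposition 3.2

The case $k=1$ is trivial. Let $k\ge2$. By continuity and relabelling, it suffices to show that
$$
\mathbb E\|\mathbb E[Y\mid A]\|^2\le CD,\qquad D=k^2\mathbb E(T-z_A)^2-1,
$$
for arbitrary centres $z_1<\dots<z_k$.

Let $J_a$ be the interval of points nearest to $z_a$, and set $A_0=a$ when $T\in J_a$. Let $\pi_a=\mathbb P(J_a)$, and let $\mu_a$ and $\sigma_a^2$ be the conditional mean and variance of $T$ on $J_a$. Put $\Delta=(T-z_A)^2-(T-z_{A_0})^2\ge0$. In the notation of Lemma A.7,
$$
D=\sum_ad_a+3\Big(\sum_a\xi_a-1\Big)+k^2\sum_a\pi_a(z_a-\mu_a)^2+k^2\mathbb E\Delta . \tag{B.1}
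$$
All four terms are nonnegative, the second by Lemma A.4.

Let $B_a$ be the symmetric difference of $\{A=a\}$ and $\{A_0=a\}$, and put $L_a=\mathbb E[\Delta;B_a]$. Then $\sum_aL_a\le2D/k^2$. For small absolute constants $\eta$ and $\eta'$, chosen below in this order, call $a$ *good* if
$$
a\text{ is regular},\qquad \sup_{J_a}f>\eta,\qquad |z_a-\mu_a|\le\sigma_a/2,\qquad L_a\le\eta'/k^3 .
$$

**Step 1: at most $CDk$ labels are bad.** By (B.1), at most $3Dk$ labels are irregular. A regular label that violates the third condition contributes at least $k^2\xi_a^3/4\ge1/(32k)$ to (B.1). At most $2Dk/\eta'$ labels violate the fourth condition.

For $\eta<12^{-1/2}$ the set $\{f>\eta\}$ is a nonempty interval. The cells violating the second condition therefore form at most two rays. Let $R$ be one of them. By (A.2), $\mathbb P(R)\le C\eta^{2/3}\xi(R)$, and Lemma A.2 gives $\mathbb E[T^4;R]\le C\xi(R)$. For small $\eta$ we obtain $\mathbb P(R)\le1/2$ and, by Cauchy–Schwarz, $\mathbb E[T^2;R]\le\xi(R)/4$. Hence
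$$
\xi(R^c)\ge\xi(R^c)^3=1-\mathbb E[T^2;R]-\frac{\mathbb E[T;R]^2}{\mathbb P(R^c)}\ge1-\frac{\xi(R)}2 .
$$
Write $S=\sum_{J_a\subset R}\xi_a$. Subadditivity gives $\xi(R)\le S$ and $S+\xi(R^c)\le1+D/3$. Thus $S\le2D/3$, and $R$ contains at most $4Dk/3$ regular cells.

**Step 2: good labels.** Let $a$ be good. By (A.2), both $\pi_a$ and $\sigma_a$ lie between $c/k$ and $C/k$. By Lemma A.1(2), $z_a$ is at distance at least $\sigma_a/2$ from $\partial J_a$. The neighbouring centres are therefore at distance at least $\sigma_a$ from $z_a$. With $r=\operatorname{dist}(T,\partial J_a)$, this gives $\Delta\ge2\sigma_ar$ on $B_a$.

For $Z=1+|\theta^\top Y|$ with $\|\theta\|=1$, and any $s>0$,
$$
Z\le sr+\frac{Z(1+Z^2)}{1+s^2r^2}.
$$
Using (A.1) and then optimizing over $s$,
$$
\mathbb E[Z;B_a]\le\inf_{s>0}\{CksL_a+C/s\}\le C\sqrt{kL_a}.
$$
Choose $\eta'$ so that this is at most $\pi_a/2$. Then $\mathbb P(A=a)\ge\pi_a/2$, and
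$$
\frac{\|\mathbb E[Y;A=a]\|^2}{\mathbb P(A=a)}\le\frac{4\|\mathbb E[Y;J_a]\|^2}{\pi_a}+Ck^2L_a .
$$
By Lemma A.7 and (B.1), the sum over good labels is at most $CD$.

**Step 3: bad labels.** Put $V_a=\mathbb E[(T-z_a)^2;A=a]$. For labels of positive probability, Cauchy–Schwarz and Lemma A.2 give
$$
\frac{\|\mathbb E[Y;A=a]\|^2}{\mathbb P(A=a)}\le\sup_{\|\theta\|=1}\mathbb E[(\theta^\top Y)^2;A=a]\le CV_a^{1/3}\le C(k^{-1}+k^2V_a).
$$
By Step 1, it remains to prove $\sum_{a\text{ bad}}k^2V_a\le CD$.

Write $k^2(T-z_A)^2=k^2\Delta+Z_1+Z_2$. Here $Z_1$ and $Z_2$ are the restrictions of $k^2(T-z_{A_0})^2$ to the events that $A_0$ is good and bad, respectively. Since $k^2\xi_a^3\le2d_a+8/k$, Step 1 and (B.1) give $\mathbb EZ_2\le CD$.

On a good cell, Lemma A.1(3) gives $f(t)\le Ce^{-ck|t-\mu_a|}$. Hence $f\cdot(Z_1+Z_1^2)\le C$, and Lemma A.2 yields
$$
\mathbb E[Z_1;A=a]\le CV_a^{1/3}\le C/k+k^2V_a/2 .
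$$
Summing over bad labels gives $\sum k^2V_a\le CD+\frac12\sum k^2V_a$, as required. ∎

### B.2 Proof of Theorem 3.1

Apply (B.1) to optimal centres for $T$. It shows that $w_k(T)\ge k^{-2}$. Equality with $k\ge2$ forces $\xi_a=1/k$ for all $a$, and hence $\delta(s)=0$ at each cell boundary. By Lemma A.4, equality holds only if $T$ is uniform.

Let $k=2$ and let $X$ be centred. The two values of $\mathbb E[X\mid A]$ lie on a line through the origin, with unit direction $\theta$. The explained variance is therefore
$$
\operatorname{Var}\mathbb E[\theta^\top X\mid A]\le\tfrac34\theta^\top\Sigma\theta\le\tfrac34\lambda_1 .
$$
Equality requires that $\theta$ be a leading eigenvector and that $\theta^\top X$ be uniform.

For general $k$, write $X=(\sqrt{\lambda_1}\,T,\sqrt{\lambda_2}\,Y)$ in an eigenbasis. Let $A$ be optimal and put $D=k^2\mathbb E(T-\mathbb E[T\mid A])^2-1$. By Proposition 3.2,
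$$
w_k(P)=\frac{\lambda_1(1+D)}{k^2}+\sum_{j\ge2}\lambda_j-\lambda_2\mathbb E\|\mathbb E[Y\mid A]\|^2
\ge\frac{\lambda_1}{k^2}+\sum_{j\ge2}\lambda_j+D\Big(\frac{\lambda_1}{k^2}-C_*\lambda_2\Big).
$$
Take $c_0=1/(2C_*)$. The lower bound follows, and equality forces $D=0$, so $T$ is uniform. Conversely, if a leading projection is uniform, cutting it into $k$ equal intervals attains the bound. ∎

### B.3 Proof of Theorem 3.3

Rescale so that $\lambda_2=1$. Put $L=\sqrt{12\lambda_1}$ and $\nu=k/L$. Fix a small $\varepsilon>0$. Enlarging $C_0$ makes $\nu$ as large as we wish, and the estimates below are uniform in $L\ge\sqrt{12}$.

**Step 1: a lower bound.** Let $P$ be centred and least favourable for $2$. By Theorem 3.1, there is an eigenbasis in which $X_1$ is uniform on an interval of length $L$. By Lemma A.5, $X_2$ is independent of $X_1$. Its density $q$ is isotropic and log-concave.

By unimodality and Lemma A.1(3), there are $N$ adjacent intervals of a common length $\eta$, depending only on $\varepsilon$, on which the infima $q_i$ of $q$ satisfy
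$$
\sum_i\eta\sqrt{q_i}\ge(1-\varepsilon)\int\sqrt q .
$$
These intervals define $N$ horizontal rectangles of size $L\times\eta$.

Fix $k$ centres in the plane. Along each horizontal side of the rectangles, add points at spacing at most $\nu^{-2/3}$. Assign to rectangle $i$ the points on its two horizontal sides, together with the original centres whose second coordinate lies strictly between those sides. The resulting counts $k_i$ satisfy $\sum_ik_i\le(1+\varepsilon)k$ for large $\nu$.

Within rectangle $i$, the squared distance to the assigned points exceeds the squared distance to the original centres by at most $\nu^{-4/3}$. Lemma A.1(5), Cauchy–Schwarz and Lemma A.4 give
$$
w_k(P)\ge\sum_i\frac{q_i}{L}\,\frac{G(L\eta)^2}{k_i}-\nu^{-4/3}
\ge\frac{(1-\varepsilon)^2}{1+\varepsilon}\,\frac{\sqrt{12}\,G}{\nu}-\nu^{-4/3}.
$$
Since $12G>1.92$, this exceeds $1.9\sqrt{\lambda_1}/k$ for small $\varepsilon$ and large $\nu$.

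**Step 2: a better law.** The uniform law on a triangle $H$ has covariance determinant $|H|^2/108$. Choose $H$ with covariance $\operatorname{diag}(\lambda_1,1)$. It has area $3L$ and perimeter at most $CL$.

Tile the plane by regular hexagons of area $3(1+\varepsilon)/\nu$. Those meeting $H$ have total area at most $3L+CL\nu^{-1/2}$, so there are at most $k$ of them for large $\nu$. Their centres give distortion at most
$$
(1+\varepsilon)^2\,\frac{3G}{\nu}=\frac53(1+\varepsilon)^2\frac{\sqrt{\lambda_1}}k<1.7\frac{\sqrt{\lambda_1}}k .
$$
Append independent uniform coordinates with variances $\lambda_3,\dots,\lambda_p$. The resulting member of $\mathcal L(\Sigma)$ has $w_k<1.8\sqrt{\lambda_1}/k$. Hence $P$ is not least favourable for $k$. ∎

### B.4 Proof of Theorem 3.4

We combine Shannon's entropy bound with the slicing theorem. Work in an eigenbasis, let $A$ be optimal for $P$, and put $W_j=\mathbb E(X_j-\mathbb E[X_j\mid A])^2$. Write $\mathsf h$ for differential entropy. For any set $S$ of coordinates, Lemma A.1(4) gives the first inequality in
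$$
\tfrac12\sum_{j\in S}\log(\lambda_j/C^2)\le\mathsf h(X_S)\le\log k+\mathsf h(X_S\mid A)\le\log k+\tfrac12\sum_{j\in S}\log(2\pi eW_j).
$$
Put $c_1=1/(2\pi eC^2)$ and take $S=\{j:c_1\lambda_j>W_j\}$. Let $k_j=\lfloor(c_1\lambda_j/W_j)^{1/2}\rfloor$ for $j\in S$, and $k_j=1$ otherwise. Then $\prod_jk_j\le k$. Cutting side $j$ of the box into $k_j$ equal parts gives
$$
w_k(Q_\Sigma)\le\sum_j\lambda_j/k_j^2\le(4/c_1)\sum_jW_j=(4/c_1)\,w_k(P).\qquad∎
$$

### B.5 Proof of Theorem 3.5

Assume $\mathbb EX=0$ and $\operatorname{tr}\Sigma=1$. By Lemma A.1(1), truncating $X$ at radius $C\log n$ changes it by at most $n^{-1/2}$ in $L^2$. The functional $\sqrt{w_k}$ is 1-Lipschitz under such changes. Lemma A.1(6) therefore gives
$$
\mathbb E|w_k(P_n)-w_k(P)|\le Ck\log^2n/\sqrt n .
$$

Let $U$ be uniform on the isotropic cube. Then
$$
w_k(Q_\Sigma)=\operatorname{tr}\Sigma-\sup_A\sum_j\lambda_j\operatorname{Var}\mathbb E[U_j\mid A].
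$$
The covariance of $\mathbb E[U\mid A]$ is at most $I$ and has rank less than $k$, so these variances sum to less than $k$. By Weyl's inequality,
$$
|w_k(Q_{\widehat\Sigma})-w_k(Q_\Sigma)|\le|\operatorname{tr}\widehat\Sigma-1|+k\|\widehat\Sigma-\Sigma\|_{F}.
$$
The expectation of the right side is at most $Ck/\sqrt n$, because $\mathbb E\|X\|^4\le C$.

The univariate bound, applied to each coordinate, shows that $w_k(P)$ and $w_k(Q_\Sigma)$ are at least $k^{-2}$. Markov's inequality and a union bound over $k\le K$ prove the first claim. The other claims follow from Theorems 3.1 and 3.4. ∎

## Appendix C. Proof of Technical Lemmas

### C.1 Proof of Lemma A.2

For $u\ge0$ we have $Z\le u+Z(1+Z)/(1+u)$. Take $u=(T-z)^2/\xi(B)^2$, where $z$ attains the infimum defining $\xi(B)$. On $B$, the first term integrates to $\xi(B)$. The second has expectation at most $\pi M\xi(B)$. If $\xi(B)=0$, then $B$ is null. ∎

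### C.2 Proof of Lemma A.3

Rescale to $[a,b]=[-1,1]$. Let $g(t)\propto e^{\zeta t}$ be the density on this interval with mean $\mu$, and let $v_g$ be its variance. The function $u=\log(h/g)$ is concave. Unless $h=g$, the set $\{u>0\}$ is an interval with endpoints $t_1<t_2$. Since $g$ and $h$ have equal mass and mean,
$$
v_g-v=\int_{-1}^1|g-h|\,|t-t_1|\,|t-t_2|\,dt\ge0. \tag{C.1}
$$

Direct integration gives
$$
\mu=\coth\zeta-1/\zeta,\qquad v_g=\zeta^{-2}-\sinh^{-2}\zeta,\qquad 1-\mu^2-v_g=2\mu/\zeta,
$$
with limits taken at $\zeta=0$. For $g$, inequality (A.3) thus follows from the expansion
$$
3(\zeta\cosh\zeta-\sinh\zeta)^2-\zeta^2(\sinh^2\zeta-\zeta^2)=\sum_{j\ge3}(j-3)(j-\tfrac12)\frac{(2\zeta)^{2j}}{(2j)!}\ge0 .
$$
It then holds for $h$, because $v\le v_g$.

Put $y=(1-\mu^2)/v=3(1+\omega)$, so that $y\ge1$. Inequality (A.3) reads $3(y-1)^2\ge4y/(1-\mu^2)$. This forces $y\ge3$, and shows that $\mu\to0$ as $\omega\to0$. Applying the bound $y\ge3$ to $g$ gives $v_g-v\le\omega v\le\omega$. Hence $\omega=0$ implies that $h=g$ is uniform. For small $\omega$ we have $v\ge c$ and $c\le g\le C$.

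It remains to bound $\eta=\sup u$ when $h\ne g$.

- If $t_2-t_1\ge1/2$, then $u\ge\eta/3$ on the middle third of $[t_1,t_2]$.
- Otherwise one of the two outer intervals has length at least $3/4$. By concavity, $u\le-\eta$ on the part of it at distance at least $1/2$ from $[t_1,t_2]$.

In both cases (C.1) gives $\omega\ge c\min(\eta,1)$. Thus $\eta\le C\omega$ for small $\omega$, and $e^\ell=e^\eta g$ has the stated properties. ∎

### C.3 Proof of Lemma A.4

Let $a<b$ be interior to the support. Let $\pi,\mu,v$ be the probability, conditional mean and conditional variance of $[a,b]$, and put $V=\pi v$. Differentiation gives
$$
V_a=-f(a)(\mu-a)^2,\qquad V_b=f(b)(b-\mu)^2,\qquad V_{ab}=-2f(a)f(b)(\mu-a)(b-\mu)/\pi .
$$
Therefore
$$
\partial_a\partial_bV^{1/3}=2f(a)f(b)\,\pi^{-5/3}v^{1/3}\omega(1+\omega)\ge2f(a)f(b)\,v^{1/3}\omega .
$$
Integrate over $[a_0,s-\varepsilon]\times[s+\varepsilon,b_0]$. Let $\varepsilon\to0$, and then let $a_0,b_0$ tend to the ends of the support. The left side tends to $\delta(s)$, which proves the inequality. Subadditivity on a general interval follows by conditioning. If $\delta(s)=0$, Lemma A.3 shows that $f$ is constant on almost every $[a,b]$ around $s$, so $T$ is uniform.

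For $W=\pi V$, the same calculation gives
$$
\partial_a\partial_bW^{1/4}=\tfrac1{16}W^{-7/4}f(a)f(b)\pi^2\left[3\{(\mu-a)(b-\mu)-v\}^2-v(b-a)^2\right].
$$
This is nonnegative by (A.3), so $W^{1/4}$ is also subadditive. On a short interval, $W^{1/4}\sim12^{-1/4}\sqrt{f(a)}\,(b-a)$. Refining partitions of compact intervals and then exhausting the support yields $1\le12^{-1/4}\int\sqrt f$. ∎

### C.4 Proof of Lemma A.5

Let $\varphi$ be the joint density of $(T,Y)$. Let $y_0,y_1$ be the conditional quantile functions of $Y$ at $t_0,t_1$, so that $\varphi(t_i,y_i)y_i'=f(t_i)$. Put $y=(1-\beta)y_0+\beta y_1$. Log-concavity and the arithmetic-geometric mean inequality give
$$
\varphi(t,y(u))\,y'(u)\ge f(t_0)^{1-\beta}f(t_1)^\beta=\rho f(t),\qquad 0<u<1.
$$
The conditional law of $Y$ at $t$ is therefore $\rho\nu_1+\nu_2$. Here $\nu_1$ is the law with quantile function $y$, and $\nu_2$ is a nonnegative measure of mass $1-\rho$. The mean of $\nu_1$ is $(1-\beta)m(t_0)+\beta m(t_1)$. Integrating $Y-m(t)$ against this decomposition, and applying Hölder's inequality to the $\nu_2$ term, proves the bound.

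If $T$ is uniform, then $\rho=1$ and the displayed inequality must be an equality. Thus $y_0'=y_1'$, and the conditional laws are translates of one another. The function $m$ is affine, and it vanishes because $\mathbb EY=\mathbb E[TY]=0$. ∎

### C.5 Proof of Lemma A.6

Constants in this proof may depend on $\gamma$. Write $\delta=\delta(s)$. The claim is trivial when $\delta$ exceeds a fixed constant, and it follows from Lemmas A.4 and A.5 when $\delta=0$. So assume that $\delta$ is small and positive.

Let $F$ be the distribution function of $T$ and put $r(t)=\min\{F(t),1-F(t)\}$. Let $t_0,t_1$ be the quantiles of orders $1/3$ and $2/3$. They are bounded, and $t_1-t_0\ge1/3$. Let $\bar m$ be the affine function that agrees with $m$ at $t_0$ and $t_1$.

Fix $t$ with $r=r(t)\ge M\sqrt\delta$, where $M$ is a large constant. Consider the pairs $(a,b)$ with
$$
F(a)\le\gamma F(t)/2,\qquad 1-F(b)\le\gamma(1-F(t))/2 .
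$$
They have $f\otimes f$ measure at least $cr$. Each satisfies $a<s<b$, $\mathbb P([a,b])\ge5/6$ and $c\le v_{ab}\le C$. By Lemma A.4, one of them has $\omega_{ab}\le C\delta/r\le\omega_0$.

Apply Lemma A.3 to the conditional density $h$ on this interval. The function $u=\ell-\log h$ is convex and nonnegative, and $\int uh\le\int(e^\ell-h)\le C\delta/r$. Each of $t_0,t_1,t$ has probability at least $r/3$ on either side within $[a,b]$. At any point, a convex function is at least its value there throughout one of the two sides. Hence
$$
u\le C\delta/r^2\le1\quad\text{at }t_0,\ t_1\text{ and }t .
$$
Also $b-a\le C$. It follows that $|t|\le C$ and that $f\ge c$ at all three points. By (A.1), the conditional fourth moments of $Y$ at these points are bounded, and so are the coefficients of $\bar m$.

Apply Lemma A.5 to the three points in increasing order. Here $-\log\rho\le C\delta/r^2$, and the coefficient of $m(t)$ is bounded away from zero in absolute value. Thus
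$$
|m(t)-\bar m(t)|\le C(\delta/r^2)^{3/4}.
$$
Since $r(T)$ is uniform on $(0,1/2)$, integration gives
$$
\mathbb E\big[(1+|T|)\,|m(T)-\bar m(T)|;\ r(T)\ge M\sqrt\delta\big]\le C\delta^{3/4}\delta^{-1/4}=C\sqrt\delta .
$$

Each remaining tail has probability $M\sqrt\delta$, and $f\ge c$ at its inner endpoint. By (A.2), it has $\xi\le C\sqrt\delta$. Lemma A.2 with $Z=(1+|T|)(|Y|+|\bar m(T)|)$ bounds its contribution by $C\sqrt\delta$. Consequently
$$
\mathbb E[(1+|T|)\,|m(T)-\bar m(T)|]\le C\sqrt\delta .
$$
Finally, $\mathbb E\,m(T)=\mathbb E[Tm(T)]=0$. Both coefficients of $\bar m$ are therefore at most $C\sqrt\delta$ in absolute value, and the lemma follows. ∎

### C.6 Proof of Lemma A.7

Identify a block $I$ of consecutive indices with the union of its intervals. Let $\Pi_I$ be the orthogonal projection in $L^2(\mathbb P)$ onto functions that are affine in $T$ on $I$ and vanish elsewhere. It acts on $Y$ coordinatewise. Define
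$$
S_I=\sum_{a\in I}\xi_a,\qquad E_I=\sum_{a\in I}d_a+S_I-\xi(I),\qquad H_I=\mathbb E\Big\|\sum_{a\in I}\Pi_{J_a}Y-\Pi_IY\Big\|^2 .
$$
We prove $H_I\le C'E_I$ by induction on the number of indices in $I$. For the full block, $\Pi_IY=0$ and $H_I$ dominates the left side of the lemma, so this suffices. For a single index, $H_I=0$.

Each $\Pi_{J_a}$ has rank at most two. By Lemma A.2,
$$
H_I\le\sum_{a\in I}2\sup_{\|\theta\|=1}\mathbb E[(\theta^\top Y)^2;J_a]\le CS_I .
$$
This settles the case $E_I\ge S_I/40$.

Now suppose that $E_I<S_I/40$ and that $I$ has at least two indices. No index can have $\xi_a>0.9S_I$:

- If such an index were irregular, then $E_I\ge0.3S_I$.
- If it were regular, then $S_I<2.3/k$. Any other index would then be irregular, giving $E_I\ge1/(3k)>S_I/7$.

We can therefore split $I$ into consecutive blocks $I_1,I_2$ with $S_{I_j}\ge S_I/20$. Put $\kappa=\xi(I_1)+\xi(I_2)-\xi(I)\ge0$. Then
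$$
E_I=E_{I_1}+E_{I_2}+\kappa,\qquad \xi(I_j)\ge S_{I_j}-E_I\ge\xi(I)/40 .
$$

Condition on $I$ and standardize $T$. Under this law, a piece of probability $\pi$ has $\xi^3\le(\pi\,\mathbb ET^4)^{1/2}\le C\sqrt\pi$. Both pieces therefore have conditional probability at least an absolute constant $\gamma$. The deficit of the split is $\delta=\kappa/\xi(I)$.

The functions that are affine on each piece have an orthonormal basis of four elements. By (A.2), each is bounded by $C(1+|T|)$. For every unit vector $\theta$, the residual $\theta^\top(Y-\Pi_IY)$ is centred, uncorrelated with $T$, and jointly log-concave with $T$. Apply Lemma A.6 to this residual after scaling it to unit variance. Returning to the original law,
$$
N_I:=\mathbb E\|\Pi_{I_1}Y+\Pi_{I_2}Y-\Pi_IY\|^2\le C\,\frac{\kappa}{\xi(I)}\sup_{\|\theta\|=1}\mathbb E[(\theta^\top Y)^2;I]\le C\kappa ,
$$
where the last step uses Lemma A.2. By orthogonality, $H_I=H_{I_1}+H_{I_2}+N_I$. The induction closes for a sufficiently large absolute constant $C'$. ∎
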